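\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\wt}{\widetilde}
\newcommand{\hL}{{\widehat L}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\wgt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fiber disks and the essential skeleton over a non-archimedean field}
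\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Brown, Xu and Zhang that the complement of the essential skeleton of a smooth projective variety over $\bC((t))$ is a union of open fiber disks. It fails in every dimension greater than one, for varieties with ample canonical class, and over every finite extension of the ground field. Secondly, we give a K3 surface, and semi-stable Calabi-Yau varieties of every dimension greater than two, for which it fails even if analytic fibrations are allowed. Finally, we show that the complement of the skeleton of a surface is covered by fiber disks if the surface has a semi-stable minimal model without Du Val points of type $D$ or $E$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The complement of the skeleton.}\label{i.def}
Let $R=\bC[[t]]$ and $K=\bC((t))$, and let $X$ be a smooth projective geometrically connected variety of dimension $n$ over $K$. Following Kontsevich and Soibelman (\cite{ks}), Musta\c{t}\u{a} and Nicaise (\cite{mn}) used pluricanonical forms to define a polyhedron $\Sk(X)$ in the Berkovich space $X^{an}$, called the essential skeleton. If $X$ is a curve of positive genus with semi-stable reduction, the points outside $\Sk(X)$ are those that lie in an open disk. One would like to have such a description, free of models and forms, in every dimension.

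For a complete non-archimedean field $L$ we denote by $\wt L$ its residue field and by $\hL$ the completion of an algebraic closure $L^a$. A \emph{virtual open disk} over $L$ is a connected $L$-analytic space which becomes a finite disjoint union of open disks over $\hL$. A \emph{fiber disk} in $X^{an}$ is a subset $B$ of the following kind. There are a Zariski open set $U\subset X$, a dominant morphism $\varphi\colon U\to Y$ to a variety of dimension $n-1$, and a point $y\in Y^{an}$, such that $B$ is open in the fiber $U^{an}_y$ and is a virtual open disk over $\cH(y)$.

In (\cite{bxz}), Brown, Xu and Zhang conjectured that the skeleton is the complement of the union of all fiber disks. They proved this when $X$ has a strictly semi-stable model with semi-ample canonical class. We are concerned with one of the two inclusions:
\begin{equation}\tag{C}\label{C}
\text{every point of } X^{an}\setminus \Sk(X) \text{ lies in a fiber disk.}
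\end{equation}
We show that (\ref{C}), and hence the conjecture, is false in every dimension $n\geq 2$.

\subsection{A counterexample in dimension two.}
In \S\ref{s.surf} we prove the following result.

\begin{Th}\label{main}
There is a smooth projective surface $X$ over $K$, with ample canonical class, such that (\ref{C}) fails for $X_{K'}$ for every finite extension $K'\supset K$.
\end{Th}

For suitable $K'$ the surface $X_{K'}$ has a strictly semi-stable model. Thus, in the theorem of Brown, Xu and Zhang, positivity of the canonical class of the model cannot be replaced by positivity on the generic fiber.

Here is the idea. We take for $X$ a generic smoothing, inside an abelian threefold, of a surface with a $D_4$ point. The smoothing determines a point $x\notin \Sk(X)$ whose residue field is the function field of the Milnor fiber $W$ of the singularity. A fiber disk through $x$ reduces to a family of affine lines in $W$. Such a disk misses every closed fiber of $\varphi$, and by the Noether-Lefschetz theorem these fibers are principal divisors near the singular point. This produces a non-constant regular function on $W$ which is constant on the lines, and therefore an action of $\bG_a$ on $W$. No such action exists.

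\subsection{Points of disk type.}
One could try to save the conjecture by allowing fibrations on other birational models of $X$, or analytic fibrations on analytic domains. The following notion includes both variants. A divisorial point $x\in X^{an}$ is of \emph{disk type} if there are a complete subfield $K\subset L\subset \cH(x)$ with $\mathrm{tr.deg}(\wt L/\bC)<n$, a virtual open disk $B$ over $L$, and a point $b\in B$ with $\cH(b)\simeq \cH(x)$ over $L$. By Abhyankar's inequality, a divisorial point lying in a fiber disk, in any of these senses, is of disk type with $L=\cH(y)$. In \S\ref{s.type} we prove the following.

\begin{Th}\label{main2}
\begin{enumerate}[(a)]
\item There are a quartic K3 surface $X$ over $K$ and a divisorial point of $X^{an}\setminus\Sk(X)$ which is not of disk type.
\item For every $n\geq 3$ there is a smooth projective $n$-fold $X$ over $K$, admitting a projective strictly semi-stable model, such that for every finite extension $K'\supset K$ some divisorial point of $X_{K'}^{an}\setminus\Sk(X_{K'})$ is not of disk type. The canonical class of $X$ can be taken to be either trivial or ample.
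\end{enumerate}
\end{Th}

The point is that the residue field of a point of disk type is ruled, compatibly with the Galois action (Proposition \ref{line}). For (a) we use the genus of the fixed curve of an involution, a classical birational invariant (see \cite{bb}). For (b) we use a divisor which is a cubic threefold. Cubic threefolds and local factoriality were used in a similar way by Ishii and Koll\'ar (\cite{ik}) and by de Fernex (\cite{df}) in their counterexamples to the Nash problem.

Our obstructions say nothing about disks coming from generically finite covers of $X$. We do not decide whether such disks cover $X^{an}\setminus \Sk(X)$.

\subsection{A positive result for surfaces.}
Both of our surfaces degenerate to a $D_4$ point. In \S\ref{s.pos} we show that a singularity of this sort is necessary.

\begin{Th}\label{main3}
Let $X$ be a smooth projective surface over $K$. Let $\cX$ be a normal projective model with reduced special fiber $X_0$, such that $(\cX,X_0)$ is log canonical and $K_{\cX/R}$ is semi-ample. Assume that $\cX$ is strictly semi-stable away from finitely many closed points, at each of which its completed local ring has the form
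\begin{equation}\label{sing}
\left(R[[u,v,z]]/(uv-P)\right)^{\mu_r}.
\end{equation}
Here $\mu_r$ acts with weights $(1,-1,a)$, $(a,r)=1$, and $P$ is either $t$ or a Weierstrass polynomial in $z^r$ of positive degree. Then (\ref{C}) holds for $X$.
\end{Th}

The singularities of a semi-stable minimal model of a surface are those in (\ref{sing}) together with the smoothings of Du Val points of types $D$ and $E$ (\cite{ka}, \S 4). The case with no singular points is due to Brown, Xu and Zhang.

\section{Preliminaries.}

\subsection{The essential skeleton.}\label{ss.wt}
Let $\cX$ be a normal model of $X$, not necessarily proper, and let $E$ be a component of multiplicity $N$ of its special fiber. The valuation $\frac1N\ord_E$ is a \emph{divisorial point} $x_E\in X^{an}$, and $\wt{\cH(x_E)}=\bC(E)$. For a nonzero form $\theta\in H^0(X,\omega_X^{\otimes m})$ put
\[
\wgt_\theta(x_E)=\frac{\ord_E\theta+m}{N},
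\]
where $\theta$ is regarded as a rational section of $\omega_{\cX/R}^{\otimes m}$. This function extends to $X^{an}$. The set $\Sk(X,\theta)$ where it attains its minimum is a union of closed faces of the skeleton of any proper model with strict normal crossings (\cite{mn}, \S 4). By definition $\Sk(X)$ is the union of the sets $\Sk(X,\theta)$ over all $m>0$ and all $\theta$.

\subsection{Residue fields of points of disk type.}\label{ss.line}
Let $x$ be a divisorial point of disk type, and let $L,B,b$ be as in the definition. Choose a point $\hat b\in B_{\hL}$ over $b$. Since $\wt{\cH(x)}$ is transcendental over $\wt L$, the point $\hat b$ is the Gauss point of a unique closed disk $D\subset B_{\hL}$, isomorphic to the closed unit disk. The reduction of $\cO(D)$ is a polynomial ring $\wt L^a[z]$, with fraction field $\wt{\cH(\hat b)}$.

\begin{pr}\label{line}
Let $K'\supset K$ be a finite extension and let $x'\in X_{K'}^{an}$ lie over $x$. Then $\wt{\cH(x')}$ is the fraction field of a polynomial ring $\ell[u]$ over a subfield $\ell\supset \bC$, and both $\ell$ and $\ell[u]$ are stable under $\Gal(\cH(x')/\cH(x))$. If $K'=K$ one can take
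\begin{equation}\label{inter}
\ell=\wt{\cH(x)}\cap \wt L^a,\qquad \ell[u]=\wt{\cH(x)}\cap \wt L^a[z].
\end{equation}
\end{pr}

\begin{proof}
Write $H=\cH(x)$, and let $H^+=H\cdot L^a$, a dense subfield of $\cH(\hat b)$. It is a Galois extension of $H$, and its group $G$ is the stabilizer of $\hat b$ in $\Gal(L^a/L)$. The group $G$ preserves $D$, hence the subring $\wt L^a[z]$ of the residue field $\wt L^a(z)$ of $H^+$. Its orbits on this field are finite.

The extension $K'/K$ is Galois and the points over $x$ are conjugate. We may therefore embed $K'$ in $L^a$ so that $H\cdot K'=\cH(x')$. Let $G'$ be the normal subgroup of $G$ fixing this field. Since $\cH(x')$ is henselian of residue characteristic $0$,
\[
\wt{\cH(x')}=\wt L^a(z)^{G'}.
\]
As orbits are finite, this is the fraction field of the ring $Q=\wt L^a[z]^{G'}$.

Let $I\subset G'$ be the kernel of the action on $\wt L^a$. It acts on $\wt L^a[z]$ through a finite group of affine substitutions. In characteristic $0$ such a group has a fixed point $c$ and is cyclic, so its ring of invariants is $\wt L^a[z_1]$ with $z_1=(z-c)^j$ for some $j$. Put $\ell=(\wt L^a)^{G'}$. The group $G'/I=\Gal(\wt L^a/\ell)$ acts continuously and semi-linearly on $\wt L^a[z_1]$. By Galois descent $Q\otimes_\ell \wt L^a=\wt L^a[z_1]$. By Hilbert's Theorem 90, applied to $\bG_a$ and $\bG_m$, a form of the affine line over $\ell$ is trivial. Thus $Q=\ell[u]$. Both $Q$ and $\ell$ are stable under $G/G'$, and (\ref{inter}) is clear.
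\end{proof}

\subsection{Smoothing a weighted homogeneous singularity.}\label{ss.smooth}
All our examples come from one construction. Let $M$ be a smooth projective complex variety of dimension $n+1\geq 3$, let $o\in M$ be a point, and let $z_1,\dots,z_{n+1}$ be local parameters at $o$. Give $z_i$ a positive integral weight $a_i$. Let $f(z)$ be a weighted homogeneous polynomial of degree $N$ whose only critical point is the origin, and assume that
\[
\delta:=a_1+\dots+a_{n+1}-N>0.
\]
Let $F_0,G_0$ be sections of a line bundle $\cL$ on $M$ such that $G_0(o)\neq0$, the divisor $X_0$ of $F_0$ is integral and smooth away from $o$, and
\[
F_0/G_0=f(z)+(\text{terms of weight}>N).
\]
Given $G\in H^0(M,\cL)\otimes R$, define $\cX\subset M_R$ by the equation
\begin{equation}\label{family}
F_0-t^NG_0+t^{N+1}G=0.
\end{equation}
Let $X$ be its generic fiber, and let $W\subset \bA^{n+1}_\bC$ be the smooth irreducible hypersurface $f(w)=1$. Let $\cW\subset X^{an}$ be the set of points which specialize to $o$ and satisfy $|z_i|\leq|t|^{a_i}$ for all $i$.

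\begin{lm}\label{bubble}
The variety $X$ is smooth. The set $\cW$ is an affinoid domain with reduction $W$. Its Shilov boundary is a divisorial point $x$ with residue field $\bC(W)$ and value group $|K^*|$, and $x\notin\Sk(X)$. The same holds over every finite extension of $K$.
\end{lm}

\begin{proof}
Let $\Phi$ be the left-hand side of (\ref{family}) divided by $G_0$. A singular $K^a$-point of $X$ must specialize to $o$. If its coordinates are $z_i$, choose $c\in K^a$ with $|c|=\max(|t|,|z_i|^{1/a_i})<1$ and substitute $z_i=c^{a_i}w_i$. Then $c^{-N}\Phi$ reduces to $f(w)-\tau^N$, where $\tau$ is the reduction of $t/c$. Our point reduces to a singular point of this hypersurface, which forces $w=0$ and $\tau=0$. This contradicts the choice of $c$. Thus $X$ is smooth, and the hypersurface $\cX$ is normal.

Now substitute $z_i=t^{a_i}w_i$. We get $\Phi=t^N\Psi$ with $\Psi\equiv f(w)-1 \pmod t$. Adjoining the $w_i$ to the ring of functions on an affine neighborhood of $o$ gives a smooth model $\cU$ with special fiber $W$. The generic fiber of its formal completion is $\cW$, and the Shilov boundary of $\cW$ is $x=x_W$. The generators of $\omega_{\cX/R}$ at $o$ and of $\omega_{\cU/R}$ along $W$ are related by
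\begin{equation}\label{forms}
\Res\frac{dz_1\wedge\dots\wedge dz_{n+1}}{\Phi}=t^{\delta}\,\Res\frac{dw_1\wedge\dots\wedge dw_{n+1}}{\Psi}.
\end{equation}

Let $\theta$ be a nonzero $m$-canonical form on $X$. After multiplying it by a power of $t$ we have $\ord_{X_0}\theta=0$, and then $\theta$ is regular on $\cX$ by normality. By (\ref{forms}),
\[
\wgt_\theta(x)\geq m\delta+m>m=\wgt_\theta(x_{X_0}).
\]
Hence $x\notin\Sk(X,\theta)$. Over an extension of degree $e$ the argument is the same, with $e\delta$ in place of $\delta$ in the last estimate.
\end{proof}

For surfaces we always take
\begin{equation}\label{d4}
f=z_1^2+z_2^3+z_3^3,\qquad (a_1,a_2,a_3)=(3,2,2),\qquad N=6,\qquad \delta=1 .
\end{equation}

\section{A surface in an abelian threefold.}\label{s.surf}
In this section we prove Theorem \ref{main}.

\subsection{The Milnor fiber of a $D_4$ point.}
Let $W$ be the surface $w_1^2+w_2^3+w_3^3=1$. We use the following result of Kaliman and Zaidenberg (\cite{kz}, Lemma 4): for $a,b,c\geq 2$ the ring $\bC[w]/(w_1^a+w_2^b+w_3^c)$ has no nonzero locally nilpotent derivation unless two of the exponents equal $2$. The passage to the graded ring in the next proof is a standard device due to Makar-Limanov.

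\begin{lm}\label{rigid}
Suppose that $\bC(W)=\ell(u)$ for a subfield $\ell\supset\bC$ and an element $u$ transcendental over $\ell$, and that $\bC[W]\subset\ell[u]$. Then $\bC[W]\cap\ell=\bC$.
\end{lm}

\begin{proof}
Assume that $g\in\bC[W]\cap\ell$ is not constant. Then $\ell$ is algebraic over $\bC(g)$. The ring $S=\bC[W]\otimes_{\bC[g]}\bC(g)$ is normal, so it contains $\ell$. It is a finitely generated $\ell$-subalgebra of $\ell[u]$ with fraction field $\ell(u)$. Thus $\Spec S$ is an affine open subset of $\bP^1_\ell$ containing $\bA^1_\ell$, that is, $S=\ell[u]$. Since $\bC[W]$ is finitely generated, there is a nonzero $p\in\bC[g]$ such that $\partial=p\,\partial/\partial u$ preserves $\bC[W]$. This derivation is nonzero and locally nilpotent.

Filter $\bC[W]$ by weighted degree. The associated graded ring is $\bC[w]/(f)$. Let $e$ be the least integer such that $\partial$ raises the filtration by at most $e$. Then $\partial$ induces a nonzero locally nilpotent derivation of degree $e$ of $\bC[w]/(f)$, contrary to the result just quoted.
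\end{proof}

\subsection{The construction.}
Let $A$ be a complex abelian threefold and let $o\in A$. Take a very ample line bundle $\cL$ such that $\cL\otimes\mathfrak m_o^4$ is globally generated and $H^0(A,\cL)$ surjects onto $\cL/\mathfrak m_o^4\cL$. Choose $G_0$ with $G_0(o)\ne0$, and let $F_0$ be a general section with $F_0/G_0\equiv f\pmod{\mathfrak m_o^4}$, where $f$ is as in (\ref{d4}). By Bertini's theorem the divisor $X_0$ of $F_0$ is smooth away from $o$. It is connected and normal, hence integral. The monomials in $\mathfrak m_o^4$ have weight at least $8$, so we are in the situation of \S\ref{ss.smooth}.

Choose $G\in H^0(A,\cL)\otimes R$ whose coordinates are algebraically independent over $\bC(t)$, and define $X$ by (\ref{family}). Its canonical bundle $\cL|_X$ is ample.

\begin{lm}\label{nl}
The restriction map $\Pic(A_{K^a})\to\Pic(X_{K^a})$ is surjective.
\end{lm}

\begin{proof}
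Since $\cL$ is very ample and $\omega_A\otimes\cL$ is globally generated, the Noether-Lefschetz theorem (\cite{rs}, Theorem 1) says that $\Pic(A)\to\Pic(T)$ is an isomorphism for a very general $T\in|\cL|$. Let $k_0\subset\bC$ be a countable algebraically closed field of definition of $(A,\cL)$. We may choose $T$ to be generic over $k_0$. By our choice of $G$, the surface $X$ is also generic over $k_0$. The fields $\bC$ and $K^a$ are algebraically closed extensions of $k_0(|\cL|)$ of the same uncountable cardinality, so they are isomorphic over that field. An isomorphism identifies the pair $(A,T)$ with $(A_{K^a},X_{K^a})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Let $K'\supset K$ be a finite extension with valuation ring $R'$, and let $\cW$ and $x$ be as in Lemma \ref{bubble} over $K'$. Since $x\notin\Sk(X_{K'})$, it suffices to show that $x$ lies in no fiber disk. Assume that it lies in $B\subset U^{an}_y$, where $\varphi\colon U\to Y$ is as in \S\ref{i.def}. The base change of a fiber disk is a union of fiber disks, so we are free to enlarge $K'$. Put $L=\cH(y)$. Let $D$ and $\ell[u]$ be the closed disk and the ring (\ref{inter}) from \S\ref{ss.line}, with $K'$ as the ground field.

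\smallskip
\textit{Step 1. The disk $D$ maps into $\cW$.}
The morphism $D\to A^{an}_{\hL}$ extends to a morphism from a semi-stable formal model of $D$ to the formal completion of $A$ over the valuation ring of $\hL$. The special fiber of a semi-stable model of a disk is a connected union of rational curves, and $A$ contains no rational curve. Hence all points of $D$ have the same specialization. The Gauss point of $D$ maps to $x$, so this specialization is $o$. The parameters $z_i$ therefore define analytic functions on $D$. By the maximum principle they are bounded by $|z_i(x)|=|t|^{a_i}$, as required.

It follows that the reduction of a power-bounded function on $\cW$ lies in $\wt L^a[z]$. By (\ref{inter}),
\begin{equation}\label{incl}
\bC[W]\subset\ell[u].
\end{equation}

\smallskip
\textit{Step 2. A function on $\cW$ with no zero on $D$.}
Since $\cW$ has dimension $2$, it contains a closed point $p$ of $U$. Let $C$ be the closure in $X_{K'}$ of an irreducible component of $\varphi^{-1}(\varphi(p))$ through $p$. After enlarging $K'$ we may assume that $p$ is rational and, by Lemma \ref{nl}, that $\cO(C)$ is the restriction of a line bundle on $A_{K'}$. This bundle extends to the regular scheme $A_{R'}$, and the extension is trivial near $o$. Hence $C\cap \cW$ is the zero locus of a function $F\in\cO(\cW)$. We scale $F$ so that $|F(x)|=1$. Its reduction $\wt F\in\bC[W]$ is nonzero and vanishes at the reduction of $p$. Thus $\wt F$ is not constant.

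The point $x$ lies over the generic point of $X_{K'}$, so $y$ lies over the generic point of $Y$. On the other hand $C\cap U$ lies in a closed fiber of $\varphi$. Therefore $B$ does not meet $C^{an}$, and $F$ has no zero on $D$.

\smallskip
\textit{Step 3.}
A function of norm $1$ without zeros on a closed disk has constant reduction. Hence $\wt F\in\bC(W)\cap\wt L^a=\ell$. Together with (\ref{incl}) this contradicts Lemma \ref{rigid}. \qed

\section{Points which are not of disk type.}\label{s.type}
In this section we prove Theorem \ref{main2}.

\subsection{A quartic surface.}
Let $f_4$ be a general quartic form in $z_1,z_2,z_3$, and let $\cX\subset\bP^3_R$ be given by
\[
z_0^2z_1^2+z_0(z_2^3+z_3^3)+f_4(z_1,z_2,z_3)=t\,z_0^4 .
\]
By Bertini's theorem its special fiber $X_0$ is smooth away from $o=(1:0:0:0)$, and hence integral. Over $K'=\bC((s))$, $s^6=t$, this is the family (\ref{family}) for the data (\ref{d4}). So the generic fiber $X$ is a smooth quartic. Let $x'\in X^{an}_{K'}$ be the point from Lemma \ref{bubble}, and let $x$ be its image in $X^{an}$.

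We first check that $x\notin\Sk(X)$. Set $z_0=1$. The scheme $\cX$ is regular at $o$, with local parameters $z_1,z_2,z_3$. If $p$ is a nonzero weighted homogeneous polynomial of degree $j$, then $p(z)=s^jp(w)$ and $p(w)$ is nonzero on $W$. Thus $x=x_E$, where $E$ is the exceptional divisor of the blow up of $o$ with weights $(3,2,2)$. Both the multiplicity and the discrepancy of $E$ equal $6$. For an $m$-canonical form with $\ord_{X_0}\theta=0$ we get $\wgt_\theta(x)\geq 7m/6>m=\wgt_\theta(x_{X_0})$, as required.

The group $\Gal(K'/K)=\mu_6$ fixes $x'$, so it equals $\Gal(\cH(x')/\cH(x))$. Since $w_i=z_i/s^{a_i}$, its element $\iota$ of order $2$ acts on $\bC(W)$ by
\[
(w_1,w_2,w_3)\mapsto(-w_1,w_2,w_3).
\]
The fixed curve $w_1=0$, $w_2^3+w_3^3=1$ has genus $1$. It defines an $\iota$-invariant divisorial valuation $\nu$ of $\bC(W)$, and $\iota$ acts trivially on the residue field $\kappa(\nu)$.

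The surface $W$ is rational. Indeed, in the coordinates $\alpha=w_2+w_3$ and $\beta=w_2-w_3$ it is the conic $4w_1^2+3\alpha\beta^2=4-\alpha^3$ over $\bC(\alpha)$, which has a point by Tsen's theorem.

Assume that $x$ is of disk type. By Proposition \ref{line}, $\bC(W)=\ell(u)$, with $\ell$ and $\ell[u]$ stable under $\iota$. By L\"uroth's theorem $\ell$ is a rational function field, so we may regard $\nu$ as a divisor over $\bP^1\times\bP^1$. If $\nu$ were nontrivial on $\ell$, this divisor would be a fiber or an exceptional curve, and so would have genus $0$. Hence $\ell$ embeds in $\kappa(\nu)$, and $\iota$ acts trivially on $\ell$. After a translation of $u$ we then have $\iota(u)=-u$. As $\iota$ acts trivially on $\kappa(\nu)$, we must have $\nu(u)\neq0$. But then $\kappa(\nu)=\ell$ has genus $0$. This contradiction proves part (a).

\subsection{A cubic threefold in the special fiber.}
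Let $f_3(z_1,\dots,z_4)$ be a nonsingular cubic form, let $d\geq5$, and let $f_d$ be a general form of degree $d$ in the same variables. Let $\cX\subset\bP^4_R$ be given by
\[
z_0^{d-3}f_3+f_d=t^3z_0^d .
\]
By Bertini's theorem this is a family of the form (\ref{family}), with all weights equal to $1$, $N=3$ and $\delta=1$. The projectivized tangent cone of $\cX$ at $o$ is the smooth cubic threefold
\[
V=\{f_3(z)=t^3\}\subset\bP^4_\bC ,
\]
which contains $W$ as an open subset. The blow up of $\cX$ at $o$ is therefore regular. Its special fiber is the reduced union of $V$ and the smooth strict transform of $X_0$, meeting transversally along the cubic surface $f_3=0$. Thus it is strictly semi-stable.

Let $Z$ be a smooth projective complex variety of dimension $n-3$. We take either $d=5$ and $Z$ an abelian variety, or $d=6$ and $Z$ a product of curves of genus $2$. Put $X=\cX_K\times_K Z_K$. This variety has a projective strictly semi-stable model, and its canonical class is trivial in the first case and ample in the second.

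Over any finite extension $K'$ let $x$ be the divisorial point defined by $W\times Z$. The model $\cX\times Z$ is normal with integral special fiber, and (\ref{forms}) still holds after multiplication by a local generator of $\omega_Z$. So the proof of Lemma \ref{bubble} shows that $x\notin\Sk(X_{K'})$.

Assume that $x$ is of disk type. By Proposition \ref{line}, $\bC(V\times Z)=\ell(u)$. Since $Z$ is not uniruled, the resulting map $\bP^1_\ell\to Z$ is constant, that is, $\bC(Z)\subset\ell$. Let $\Omega$ be an algebraic closure of $\bC(Z)$. Extending scalars from $\bC(Z)$ to $\Omega$, we find that $V_\Omega$ is birational to $S\times\bP^1$ for a surface $S$ over $\Omega$. A smooth cubic threefold is unirational, so $S$ is unirational, and hence rational by Castelnuovo's theorem. Thus $V_\Omega$ is rational. Since $\Omega$ is isomorphic to $\bC$, this contradicts the theorem of Clemens and Griffiths (\cite{cg}) that no smooth complex cubic threefold is rational. Part (b) is proved. \qed

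\section{Surfaces covered by fiber disks off the skeleton.}\label{s.pos}
In this section we prove Theorem \ref{main3}. Let $x\in X^{an}$, and let $\xi\in X_0$ be its specialization. We show that $x$ lies either in $\Sk(X)$ or in a fiber disk.

\subsection{The semi-stable locus.}
Assume that $\cX$ is strictly semi-stable at $\xi$. This is a local form of the case treated in (\cite{bxz}), and we include a proof for completeness. Choose a neighborhood $\cU$ of $\xi$ and an \'etale morphism
\[
\cU\to\mathcal A=\Spec R[T_0,T_1,T_2]/(T_0\cdots T_j-t)
\]
such that the $T_i$ with $i>j$ are units on $\cU$. Then $(T_1,T_2)$ maps $x$ to a point $\bar x\in(\bG_m^2)^{an}$.

Suppose that $\bar x$ is a monomial point. Then $x$ lies on the face of the skeleton of $\cU$ attached to the stratum with generic point $\xi$. Choose a section $\theta$ of $\cO(mK_{\cX/R})$ that generates this sheaf at $\xi$. Since $(\cX,X_0)$ is log canonical, $\wgt_\theta\geq m$ at all divisorial points. Equality holds at the divisorial points of our face, which are dense in it. Hence $x\in\Sk(X,\theta)$.

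Suppose that $\bar x$ is not monomial. Then it is not monomial in the fiber of at least one of the two projections to $\bG_m$. Indeed, if it is monomial in the fiber of $T_1$ then its image under $T_2$ is monomial, and if it is also monomial in the fiber of $T_2$ then $\bar x$ is monomial. Say that $\bar x$ is not monomial in the fiber of $T_1$ over $y$, and put $L=\cH(y)$.

A lift of $\bar x$ to $\hL$ lies in an open disk $\Delta=\{|T_2-c|<|c|\}$ with $c\in L^a$. All of $\Delta$ specializes to one closed point of $\mathcal A\otimes\wt L^a$. An \'etale morphism induces isomorphisms of formal fibers over an algebraically closed field. So the inverse image of $\Delta$ in the generic fiber of the formal completion of $\cU$ is a finite disjoint union of copies of $\Delta$. The union of these inverse images over the finitely many Galois conjugates of $\Delta$ descends to an open subset of the fiber of $T_1\colon\cU_K\to\bG_m$ over $y$. Its connected component containing $x$ is a fiber disk.

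\subsection{Approximation of analytic fibrations.}
Now let $\xi$ be one of the points (\ref{sing}), and let $T\subset X^{an}$ be the set of points specializing to $\xi$. Elements of $\widehat\cO_{\cX,\xi}$ are analytic functions on $T$.

\begin{lm}\label{approx}
Let $g\in\widehat\cO_{\cX,\xi}$, let $V\subset T$ be a strictly affinoid domain on which $dg$ has no zero, and let $V^\circ=\{|h|<\rho\}\subset V$, where $h\in\cO(V)$ and $\rho>0$. Assume that every fiber of $g\colon V^\circ\to(\bA^1)^{an}$ is a disjoint union of virtual open disks. Then every point of $V^\circ$ lies in a fiber disk.
\end{lm}

\begin{proof}
Since $V$ is affinoid and $dg$ has no zero, there is a bounded $K$-derivation $\partial$ of $\cO(V)$ with $\partial g=1$. Since $V$ is compact, we can approximate $g$ uniformly on $V$ by an element $g'\in\cO_{\cX,\xi}$. If $g'-g$ is small enough, the formula
\[
\sigma^*(F)=\sum_{i\geq0}\frac{(g'-g)^i}{i!}\,\partial^iF
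\]
defines an algebra endomorphism of $\cO(V)$ which is as close to the identity as we wish. In particular $\sigma$ is an automorphism of $V$, and we may assume that $|\sigma^*h-h|<\rho$ on $V$. Then $\sigma$ preserves $V^\circ$.

As $\sigma^*g=g'$, the fibers of $g'$ on $V^\circ$ are isomorphic to those of $g$. The function $g'$ is regular on a Zariski open set $U\subset X$ with $T\subset U^{an}$. The components of its fibers on $V^\circ$ are analytic domains without boundary in the fibers of $U^{an}\to(\bA^1)^{an}$, so they are open in these fibers. Thus they are fiber disks.
\end{proof}

\subsection{End of the proof.}
By (\ref{sing}), $T$ is the quotient by $\mu_r$ of
\[
T'=\{(u,v,z):\ |u|,|v|,|z|<1,\ uv=P\}.
\]
Let $x'\in T'$ lie over $x$. If $u(x')=v(x')=0$, then $x$ is a closed point of $X$. Such a point has a virtual open disk as a neighborhood in the fiber of any function that is smooth at it. Otherwise we may assume, by symmetry, that $u(x')\neq0$.

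Put $h'=z$ if $P=t$, and $h'=v$ if $P$ is a Weierstrass polynomial. Choose $\rho_1,\rho_2,\rho$ in $|(K^a)^*|$ with
\[
\rho_1\leq|u(x')|\leq\rho_2<1,\qquad |h'(x')|<\rho<1,
\]
and with $\rho_1>|t|$ if $P=t$. The conditions $\rho_1\leq|u|\leq\rho_2$ and $|h'|\leq\rho$ define a $\mu_r$-stable affinoid domain $V'\subset T'$. On $V'$ the functions $u,z$ are coordinates and the action of $\mu_r$ is free. Put
\[
V=V'/\mu_r,\qquad g=u^r,\qquad V^\circ=\{|h'^{\,r}|<\rho^r\}\subset V .
\]
Then $x\in V^\circ$, and $dg$ has no zero on $V$.

A geometric fiber of $g$ on $V^\circ$ is isomorphic to a geometric fiber $u=c$ of the inverse image of $V^\circ$ in $V'$. This fiber is the disk $|z|<\rho$ if $P=t$, and it is the set $|P(z)|<\rho|c|$ otherwise. In both cases it is a finite disjoint union of open disks. By Lemma \ref{approx} the point $x$ lies in a fiber disk. This completes the proof of Theorem \ref{main3}. \qed

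\end{document}
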